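# The Klee–Minty chain has a speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Klee–Minty chain each 1 of a binary sequence flips at rate one, together with all bits to its right. Balogh and Pemantle bounded the lower and upper speeds of the leftmost 1. They asked whether these speeds agree, whether the stationary law is unique, and whether that law is equivalent to fair coin tossing. We answer all three questions affirmatively and lower the upper bound on the speed $v$ from $2.92$ to $2.66$. As a consequence, Random-Edge takes $(1+o(1))n^2/(4v)$ steps on the $n$-dimensional Klee–Minty cube from every vertex with leading bit 1.

## 1. Introduction

Each site $i\ge1$ carries a bit and an independent rate-one Poisson clock. If the clock at $i$ rings while the bit at $i$ is 1, then $i$ *flips*: all bits at sites $\ge i$ are complemented. Otherwise nothing happens. The first $n$ sites form a finite Markov chain, so this defines a process $\xi_t$. The jump chain on the first $n$ sites is the Random-Edge simplex algorithm on the $n$-dimensional Klee–Minty cube [GHZ].

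Start from $x\in\Xi=\{x\in\{0,1\}^{\mathbb N}:x_1=1\}$. The *front* is the leftmost 1. Let $D_t+1$ be its position, and let $X_t\in\Xi$ be the configuration read from the front onward. The front flips at the times $\tau_1<\tau_2<\cdots$ of a rate-one Poisson process and jumps by $J_1,J_2,\dots$. Put $\tau_0=0$ and $Y_n=X_{\tau_n}$. Let $M$ be the law on $\Xi$ under which $x_2,x_3,\dots$ are independent fair bits.

### Previous results

Let $E_n$ be the expected number of Random-Edge steps from a uniform vertex. Gärtner, Henk and Ziegler [GHZ] proved $\Omega(n^2/\log n)\le E_n\le\binom{n+1}2$. The main theorem of Balogh and Pemantle [BP], as stated in the arXiv version, is that almost surely
$$1.646<\liminf D_t/t\le\limsup D_t/t<2.92 .$$
They deduce $0.086n^2\le E_n\le0.152n^2$ for large $n$, and pose the following problems.

- Problem 1: show that the speed exists.
- Problem 2: show that $(Y_n)$ has a unique stationary law.
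- Problem 3a: show that this law approaches fair coin tossing far from the front.
- Problem 3b: decide whether it is equivalent to $M$.

I know of no later rigorous progress on these problems or bounds. Simulations in [ABBK] suggest a speed of about $1.7624$. Rote [R, §2.2] notes in 2026 that the quadratic lower bound is known only for a random starting vertex.

### New results

**Theorem 1.**

(a) There is a constant $v$ such that $D_t/t\to v$ almost surely for every $x\in\Xi$. The convergence in probability is uniform in $x$.

(b) The chain $(Y_n)$ has a unique stationary law $\mu$, and $(X_t)$ has a unique stationary law $\pi$. The speed $v$ is the $\pi$-mean length of the initial run of ones.

(c) Both $\mu$ and $\pi$ are equivalent to $M$. Under either, the law of the whole tail $(x_{n+1},x_{n+2},\dots)$ is within $O(n^{-1/24})$ of fair coin tossing in total variation.

(d) $v<2.66$.

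**Theorem 2.** Let $\mathsf{steps}_n(x)$ be the number of Random-Edge steps from $x\in\{0,1\}^n$. Then
$$\max_{x:\,x_1=1}E\left|\frac{\mathsf{steps}_n(x)}{n^2}-\frac1{4v}\right|\longrightarrow0 .$$
In particular, both $E_n$ and the worst-case expected number of steps are asymptotic to $n^2/(4v)$.

I do not improve the computer-assisted lower bound $1.646$ of [BP]. Together with (d), it gives $0.093<1/(4v)<0.152$. The proofs below use neither numerical bound of [BP].

The plan is to show that *every* stationary law is equivalent to $M$. This forces uniqueness, and uniqueness gives the speed.

**Notation.** Write $H_k=\sum_{i\le k}1/i$ and
$$s_i=(-1)^{x_i},\qquad S_j=s_1+\dots+s_j,\qquad N_j=x_1+\dots+x_j=(j-S_j)/2.$$
The generator on a finite set of sites is $\mathcal L$, and $\|\cdot\|$ is total variation distance. For a large parameter $n$, the notation $A\lesssim B$ means $A\le C(\log n)^CB$ with an absolute constant $C$.

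## 2. Jumps of the front

Let $a,b,c$ be the lengths of the first three runs (ones, zeros, ones) of an element of $\Xi$. A run may be infinite, and a missing run has length 0.

Let $e_i$ be the first ring time at $i$. Before $\tau_1=e_1$ the first run can only shrink. So $J_1\ge k$ exactly when $a(x)\ge k$ and $e_1=\min(e_1,\dots,e_k)$. Thus, as in [BP],
$$P_x(J_1\ge k)=\mathbf 1\{a(x)\ge k\}/k. \tag{1}$$
Summing $E(J_i\wedge d;\ \tau_{i-1}\le t)$ over $i$ gives $E_x(D_t\wedge d)\le(1+t)H_d$. Hence
$$P_x(D_t\ge d)\le\frac{(1+t)H_d}d,\qquad E_x(D_t\wedge d)^2\le(1+t)\,dH_d. \tag{2}$$

The next lemma is a variant of the run-length estimates in [BP].

**Lemma 3.** Uniformly in $x$, $P_x(J_3\ge k)=O(k^{-2}\log^2k)$.

*Proof.* Before $\tau_1$, the triple $(a,b,c)$ changes only by the following moves, each at rate one:

- a *split* to $(i,a-i,b)$, for $1\le i<a$;
- a *merge* to $(a,b+c,\cdot)$, if $c\ge1$;
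- a *cut* to $(a,b,i)$, for $1\le i<c$.

The expected time before $\tau_1$ with $a>k$ is at most $1/k$. Once $a\le k$, the expected number of splits is at most $H_k$. The expected number of merges is at most 1. The set $\{c>k\}$ is entered only by splits and merges, and is left by cuts at rate $k$. Therefore
$$E_x\int_0^{\tau_1}\mathbf 1\{c(X_t)>k\}\,dt\le\frac{3+H_k}k. \tag{3}$$
The left side equals $P_x(b(Y_1)>k)$. It also equals the expected number of merges before $\tau_1$ with $c>k$. So the total length $Z$ added by merges satisfies $E(Z\wedge k)=O(\log^2k)$, and $P(Z\ge k)=O(k^{-1}\log^2k)$.

Let $A$ be the value of $a$ just before the last split, with $A=0$ if there is no split. If $A>k$ and $J_1=i\le k$, then $e_{i+1}=\min(e_1,\dots,e_{k+1})$ and $e_1=\min(e_1,\dots,e_i)$. This has probability $1/((k+1)i)$. With (1) we get $P(A>k)\le(1+H_k)/(k+1)$.

Since $a(Y_1)\le b(x)+A+Z$, it follows that
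$$P_x\big(a(Y_1)>b(x)+2k\big)=O(k^{-1}\log^2k).$$
Apply this at time $\tau_1$ and use (3) to obtain $P_x(a(Y_2)>3k)=O(k^{-1}\log^2k)$. Now apply (1) at time $\tau_2$. ∎

Let $Q_t$ be the semigroup on $\Xi$ with the clock at site 1 switched off, and put $R=\int_0^\infty e^{-t}Q_t\,dt$. Let $F$ be the map that deletes the first run and complements the rest. The kernel of $(Y_n)$ is $RF$.

This kernel is Feller. Indeed, for a cylinder function $\varphi$, the quantity $E_x(\varphi(Y_1);J_1<k)$ depends on finitely many bits of $x$, and $P_x(J_1\ge k)\le1/k$. As $\Xi$ is compact, a stationary law exists.

Until the end of Section 5, $\mu$ is **any** stationary law of $(Y_n)$, and
$$\pi:=\mu R,\qquad\text{so that}\qquad\mu=\pi F .$$
Thus $\pi(\varphi)=E_\mu\int_0^{\tau_1}\varphi(X_u)\,du$. Since $X_{\tau_1}$ has law $\mu$, replacing the range of integration by $[t,\tau_1+t]$ does not change the expectation. Hence $\pi$ is stationary for $(X_t)$. By Lemma 3, $v:=E_\pi a=E_\mu J_3$ is bounded by an absolute constant. Also $E_\pi D_t=vt$.

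## 3. Parities far from the front

**Lemma 4.** There are constants $q>0$ and $d_0$ such that $P_x(\xi_3(d)=1)\ge q/\log d$ for all $x\in\Xi$ and $d\ge d_0$.

*Proof.* Let $g=1/N_d$ if $x_d=0$ and $N_d>0$, and let $g=0$ otherwise. Every flip in $[1,d]$ changes $x_d$, and flipping the $r$th one leaves at least $r-1$ ones. So
$$\mathcal Lg\le-\mathbf 1\{N_d>0\}+(2+H_d)x_d .$$
For large $d$, (2) gives $P_x(D_3<d)\ge2/3$. Since $0\le g\le1$, Dynkin's formula yields
$$\int_0^3P_x(\xi_t(d)=1)\,dt\ge\frac1{2+H_d}.$$

Let $B=\{\xi_3(d)=1\}$. Suppose that $\xi_t(d)=1$ and that $d$ does not ring in $(t,3]$. Adding a ring at $(d,t)$ then changes $\xi_3(d)$, so $B$ holds either without or with the added ring.

Integrate over $t\in[0,3]$. The first case contributes at most $3P_x(B)$. In the second case the added ring is the last ring at $d$, so by the Mecke formula this case contributes at most $P_x(B)$. Hence $4P_x(B)\ge e^{-3}/(2+H_d)$. ∎

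We use the linear duality of [GHZ], also discussed in [BP, §5]. Work over $\mathbb F_2$ on the sites $[1,j]$. A ring at $r$ acts by the linear map $x\mapsto x+x_r\mathbf 1_{[r,j]}$. Let $L_{t,T}$ be the composition of these maps over the times $(t,T]$. For a linear functional $f$, put
$$\eta_t(i)=f\big(L_{t,T}\mathbf 1_{[i,j]}\big),\qquad1\le i\le j .$$
Going backward across a ring at $r$ adds $\eta(r)$ to $\eta(i)$ for every $i\le r$. So $\eta$, run backward in time, is the mirror image of the Klee–Minty chain. If $f$ involves $x_j$, then the front of $\eta$ starts at $j$. Moreover:

- $\xi_t(i)$ depends only on the rings in $[1,i]\times[0,t]$;
- $\eta_t(i)$ depends only on the rings in $[i,j]\times(t,T]$;
- adding a ring at $(i,t)$ changes $f(\xi_T)$ by $\xi_t(i)\eta_t(i)$.

The next proof writes a parity as a sum of conditionally independent bits, an idea used for a different walk by Peres and Sly [PS]. Here the independent bits come from a staircase in space-time.

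**Lemma 5.** For large $n$ there is a time $T=T(n)\lesssim1$ with the following property. For all $x\in\Xi$ and all nonempty $A\subset[1,n]$,
$$\Big|E_x\prod_{i\in A}s_i(\xi_T)\Big|\lesssim\frac1{\max A}.$$

*Proof.* Put $j=\max A$ and $f(x)=\sum_{i\in A}x_i$. Let
$$\varepsilon=\frac q{2\log n},\qquad m=\lceil\varepsilon^{-3}\log n\rceil,\qquad T=4m+4 .$$
We may assume $j\ge10(m+d_0)$, since otherwise the claim is trivial. For $1\le p\le m$, define *slot* $p$ to be $\{i_p\}\times I_p$, where $i_p=\lceil j/2\rceil-p$ and $I_p=[4p,4p+\varepsilon]$. Later slots lie further left.

For $(i,t)$ in slot $p$, neither $[1,i]\times[0,t]$ nor $[i,j]\times(t,T]$ meets another slot. Add the rings in the slots one at a time. The three facts above show that
$$f(\xi_T)=g_0+g_1+\dots+g_m .$$
Here $g_0$ depends only on the rings outside all slots, and $g_p$ depends only on those rings and the rings in slot $p$.

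Let $\alpha_p(t)$ and $\beta_p(t)$ be the values of $\xi_t(i_p)$ and $\eta_t(i_p)$ computed with slot $p$ emptied. Then $g_p=0$ if the slot is empty, and $g_p=\alpha_p(t)\beta_p(t)$ if its only ring is at time $t$. Given the outside rings, the $g_p$ are independent. Since $e^{-\varepsilon}\ge1/2$,
$$0\le E\big[(-1)^{g_p}\mid\text{outside rings}\big]\le1-\int_{I_p}\alpha_p(t)\beta_p(t)\,dt .$$
Consequently
$$\big|E_x(-1)^{f(\xi_T)}\big|\le\sup_{t_p\in I_p}E\prod_{p=1}^m\big(1-\varepsilon\,\alpha_p(t_p)\beta_p(t_p)\big). \tag{4}$$

Fix the times $t_p$. Set $\tilde\alpha_p=1$ if $D_{t_p-3}\ge j/4$, and $\tilde\alpha_p=\alpha_p(t_p)$ otherwise. Apply Lemma 4 at time $t_p-3$, and subtract the probability that slot $p$ is nonempty. Given the history up to time $t_p-3$, this shows that $\tilde\alpha_p=1$ with probability at least $2\varepsilon-\varepsilon$. Since $t_{p-1}<t_p-3$, the sequence $(\tilde\alpha_p)$ stochastically dominates independent Bernoulli$(\varepsilon)$ variables.

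Define $(\tilde\beta_p)$ in the same way from the backward process $\eta$, using the displacement of its front at time $t_p+3$. It satisfies the same domination.

The two sequences are independent, because they are determined by the rings in the disjoint regions
$$\bigcup_p\,[1,i_p]\times[0,t_p]\qquad\text{and}\qquad\bigcup_p\,[i_p,j]\times(t_p,T].$$
They agree with the unmodified sequences unless one of the two fronts moves at least $j/4$ in time $T$. By (2), this has probability $\lesssim1/j$. The expectation in (4) is at most this probability plus $(1-\varepsilon^3)^m\le1/n$. ∎

**Corollary 6.** For $x\in\Xi$, $t\ge T(n)$ and $0\le i<j\le n$,
$$E_x(S_j-S_i)^2(X_t)\lesssim j-i,\qquad E_x\max_{l\le n}|S_l(X_t)|\lesssim n^{2/3}.$$
Under $P_\pi$, both bounds also hold with $\xi_t$ in place of $X_t$, for $0\le t\le2\log n$.

*Proof.* Expanding the square and using Lemma 5 gives the first bound for $\xi_T$. Shifting the window by $D_T$ changes $S_j-S_i$ by at most $2(D_T\wedge(j-i))$. So (2) gives the bound for $X_T$, and the Markov property gives it for $t\ge T$.

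Under $P_\pi$ the first bound therefore holds for every $X_t$. Shifting back gives it for $\xi_t$ with $t\le2\log n$.

For the maximum, use a grid of spacing $\lceil n^{2/3}\rceil$. The sum of $ES_l^2$ over the grid is $\lesssim n^{4/3}$, and $l\mapsto S_l$ is 1-Lipschitz. ∎

## 4. Absolute continuity

Let $\pi^{(n)}$ be the law that agrees with $\pi$ on the first $n$ bits and continues with independent fair bits.

**Proposition 7.** $\|\pi-\pi^{(n)}\|=O(n^{-1/24})$. In particular, $\pi\ll M$.

We estimate the conditional biases
$$\gamma_k=E_\pi[s_ks_{k+1}\mid x_1,\dots,x_k],\qquad n\le k<2n .$$
Throughout this section the process starts from $\pi$. Put
$$U=2\log n,\qquad D=D_U,\qquad \mathcal I_j=\int_0^Ue^{t-U}(s_jS_j)(\xi_t)\,dt .$$

### 4.1 Cancellation in time

**Lemma 8.** $E|\mathcal I_j|\lesssim1$ for $n\le j\le3n$.

*Proof.* Let $V_l=S_j-S_{j-l}$. By Corollary 6, $EV_l^2(\xi_t)\lesssim l$ for $t\le U$. Define
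$$h=s_j\sum_{l=1}^{j-1}\frac{s_{j-l}}l,\qquad\text{so that }|h|\le H_j .$$
The product $s_js_{j-l}$ changes sign at rate $(l-V_l)/2$. Also $2s_{j-l}V_l=V_{l+1}^2-V_l^2-1$. Hence
$$\mathcal Lh+s_jS_j=1+s_j\sum_{l=1}^{j-1}\frac{V_{l+1}^2-V_l^2-1}{2l}.$$
Summation by parts shows that the right side has $L^1$ norm $\lesssim1$.

A flip at site $j+1-m$, where $1\le m<j$, changes $h$ by
$$-2s_j\sum_{l=m}^{j-1}\frac{V_{l+1}-V_l}l=-2s_j\Big(\frac{V_j}{j-1}-\frac{V_m}m+\sum_{l=m+1}^{j-1}\frac{V_l}{l(l-1)}\Big).$$
This has $L^2$ norm $\lesssim m^{-1/2}$. A flip at site 1 does not change $h$. So the martingale $\mathcal M_t=h(\xi_t)-\int_0^t\mathcal Lh(\xi_u)\,du$ has expected quadratic variation $\lesssim1$ on $[0,U]$. Finally,
$$\mathcal I_j=-\big[e^{t-U}h(\xi_t)\big]_0^U+\int_0^Ue^{t-U}(h+\mathcal Lh+s_jS_j)(\xi_t)\,dt+\int_0^Ue^{t-U}d\mathcal M_t ,$$
and each term has $L^1$ norm $\lesssim1$. ∎

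### 4.2 A formula for the bias

For a finite word $w$ beginning with 1, let $\pi(w)$ be its cylinder probability, $N(w)$ its number of ones, and $s(w)=(-1)^{\text{last bit}}$. Write $w\to w'$ if $w'$ arises from $w$ by one flip followed by deletion of leading zeros. For a function $g$ on words, put $\langle g\rangle=\sum_w\pi(w)g(w)$, summed over nonempty words of all lengths.

Let $W_t^j$ be the word of $\xi_t$ on the sites $(D_t,j]$. It is a Markov chain that makes each move $w\to w'$ at rate one. Denote its semigroup by $\mathcal P_t$. For nonempty $w$, stationarity gives $\sum_jP_\pi(W_t^j=w)=\pi(w)$. Summing the integrated forward equations over $j$ gives the balance equation
$$N(w)\pi(w)=\sum_{w'\to w}\pi(w'). \tag{5}$$
The predecessors of $w1$ are the words $w'0$ with $w'\to w$. The predecessors of $w0$ are the words $w'1$ with $w'\to w$, together with $w1$.

Put $\Gamma(w)=s(w)(\pi(w0)-\pi(w1))$, which equals $\pi(w)\gamma_k(w)$ when $w$ has length $k$. Apply (5) to $w0$ and $w1$. Since $s(w')=-s(w)$ whenever $w'\to w$, we obtain
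$$(1+N(w))\Gamma(w)-\sum_{w'\to w}\Gamma(w')=s(w)\pi(w). \tag{6}$$

Let $\varphi$ be supported on words of length $k$, with $|\varphi|\le1$. Put $\psi=\int_0^\infty e^{-t}\mathcal P_t\varphi\,dt$, so that
$$\varphi(w)=(1+N(w))\psi(w)-\sum_{w\to w'}\psi(w').$$
Write $\varphi(X_t)$ for $\varphi$ of the first $k$ bits of $X_t$. Then
$$\langle g\psi\rangle=\int_0^\infty e^{-t}E\big[g(W_0^{k+D_t})\,\varphi(X_t)\big]\,dt. \tag{7}$$
Applying this with $|\varphi|$ shows $\langle N|\psi|\rangle\le k+v$, which justifies the following rearrangements. By (6), $\sum_w\Gamma(w)\varphi(w)=\langle s\psi\rangle$. By (5), $\langle s\varphi\rangle=\langle(1+2N)s\psi\rangle$. Together these give
$$(k+1)E_\pi[\gamma_k\varphi]=\langle s\varphi\rangle+\langle(k-2N)s\psi\rangle .$$

Apply (7) to the last term. The times $t>U$ contribute at most $\int_U^\infty e^{-t}(k+2vt)\,dt=O(kn^{-2})$. For $t\le U$, use stationarity to replace the time interval $[0,t]$ by $[U-t,U]$. The relevant site is then $j=k+D$, and $k-2N_j=S_j-D$. Since $\varphi$ is arbitrary,
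$$E\Big|\gamma_k(X_U)-E\big[r_k\mid X_U(1),\dots,X_U(k)\big]\Big|=O(n^{-2}), \tag{8}$$
where
$$(k+1)r_k=s_k(X_U)+\mathcal I_{k+D}-D\int_0^Ue^{t-U}s_{k+D}(\xi_t)\,dt .$$

### 4.3 Proof of Proposition 7

All sums and maxima over $k$ are over $n\le k<2n$. If $D>n$, then $|\mathcal I_{k+D}|\le3D$. So
$$n|r_k|\le1+4D+|\mathcal I_{k+D}|\,\mathbf 1\{D\le n\}.$$
Recall that $ED=vU$. Lemma 8 and Corollary 6 give, respectively,
$$E\sum_k|r_k|\le1+4vU+\frac1n\sum_{j=n}^{3n}E|\mathcal I_j|\lesssim1,\qquad E\max_k|r_k|\lesssim n^{-1/3}.$$
Use Markov's inequality for the first bound. For the second, use Doob's maximal inequality for the conditional expectations of $\max_k|r_k|$. With (8), this gives
$$\pi\Big(\sum_k|\gamma_k|>n^{1/12}\Big)\lesssim n^{-1/12},\qquad\pi\Big(\max_k|\gamma_k|>2n^{-1/6}\Big)\lesssim n^{-1/6}.$$
Thus $\sum_k\gamma_k^2\le2n^{-1/12}$ outside a set of $\pi$-measure $\lesssim n^{-1/12}$.

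Define a law $\tilde\pi$ as follows. Sample the first $n$ bits from $\pi$. For $n\le k<2n$, sample bit $k+1$ from its conditional law under $\pi$ as long as $\sum_{l=n}^k\gamma_l^2\le2n^{-1/12}$. Use fair bits everywhere else. Then $\|\tilde\pi-\pi^{(2n)}\|\lesssim n^{-1/12}$.

A bit of bias $\gamma$ has relative entropy at most $\gamma^2$ with respect to a fair bit. The chain rule and Pinsker's inequality give $\|\tilde\pi-\pi^{(n)}\|\le n^{-1/24}$. So $\|\pi^{(2n)}-\pi^{(n)}\|=O(n^{-1/24})$.

Sum this over $n,2n,4n,\dots$. The laws $\pi^{(2^ln)}$ converge in total variation, and their limit is $\pi$. ∎

## 5. Equivalence and uniqueness

**Lemma 9.** For $t\le1$, the laws of the first $n$ bits under $MQ_t$ and $M$ are at total variation distance $O(\sqrt t\log n)$.

*Proof.* Relabel the sites $2,\dots,n$ as $1,\dots,n-1$. They perform the Klee–Minty chain from a uniform start. Let $p_t$ be its law, and let $x^i$ be the result of flipping $i$. Using $\log z\le z-1$,
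$$\frac d{dt}\sum_xp_t(x)\log p_t(x)=\sum_i\sum_{x:\,x_i=1}p_t(x)\log\frac{p_t(x^i)}{p_t(x)}\le\sum_iE\,s_i(\xi_t).$$
Given the rings, $\xi_t(i)$ is a linear functional of the uniform initial state. So $Es_i(\xi_t)$ is the probability that this functional is zero. That is the probability that the dual process on $i$ sites has died, which is at most $2H_i/i$ by (2). The relative entropy is therefore $O(t\log^2n)$. Apply Pinsker's inequality. ∎

**Proposition 10.** Both $\pi$ and $\mu$ are equivalent to $M$.

*Proof.* Under $M$ the run lengths are independent and identically distributed, and $F$ shifts them. So $F$ preserves $M$ and is ergodic. In particular $\mu=\pi F\ll M$, and the measure $\nu=\mu\wedge M$ is equivalent to $\mu$.

Let $A=\{d\pi/dM>0\}$. We first show that $\mu(A)=1$. Put
$$A_n=\{x:M(A\mid x_1,\dots,x_n)\ge1/2\}.$$
By martingale convergence, $M(A_n\triangle A)\to0$. By Proposition 7,
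$$\pi(A_n^c)\le2\pi^{(n)}(A^c)=O(n^{-1/24}).$$
Since $\pi\ge\int_0^\infty e^{-t}\nu Q_t\,dt$, there are times $t_n\le n^{-1/48}$ with $\nu Q_{t_n}(A_n^c)\to0$.

Fix $m$. By Lemma 9 and $\nu\le M$,
$$\nu Q_{t_n}(A_m^c)\le\nu Q_{t_n}(A_n^c)+MQ_{t_n}(A_m\triangle A_n)=M(A_m\triangle A)+o(1).$$
The left side tends to $\nu(A_m^c)$, because $A_m$ depends on finitely many bits. Hence $\nu(A^c)\le2M(A_m\triangle A)$. Letting $m\to\infty$ gives $\mu(A)=1$.

Thus $\pi(F^{-1}A)=1$, so $A\subset F^{-1}A$ up to an $M$-null set. As $F$ is measure preserving and ergodic, and $M(A)>0$, we get $M(A)=1$. So $\pi$ is equivalent to $M$, and $\mu=\pi F$ is equivalent to $MF=M$. ∎

Suppose $(Y_n)$ had two stationary laws $\mu\ne\mu'$. The normalized positive and negative parts of $\mu-\mu'$ would be mutually singular stationary laws. This contradicts Proposition 10, so $\mu$ is unique.

Under both $\pi^{(n)}$ and $\pi^{(n)}F$, the bits after position $n$ are independent and fair. Propositions 7 and 10 therefore prove Theorem 1(c).

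## 6. The speed and the simplex algorithm

**Proof of Theorem 1(a) and (b).** We begin with Breiman's argument [Br]. Let $\mathcal K=RF$ and let $\varphi$ be continuous. The averages $\varphi_m=m^{-1}\sum_{i<m}\mathcal K^i\varphi$ converge uniformly to $\mu(\varphi)$. Otherwise a weak limit of averaged laws would be a second stationary law.

Also $\varphi-\varphi_m=g-\mathcal Kg$ for a bounded function $g$. The law of large numbers for bounded martingale differences now gives
$$\frac1n\sum_{i<n}\varphi(Y_i)\to\mu(\varphi).$$
This holds almost surely for each $x$, and in probability uniformly in $x$.

By (1), the conditional mean of $J_{i+1}\wedge k$ at time $\tau_i$ is $H_{a(Y_i)\wedge k}$, a continuous function of $Y_i$. Hence $n^{-1}\sum_{i\le n}(J_i\wedge k)\to E_\mu(J_1\wedge k)$ in the same two senses.

By Lemma 3 and the Markov property, the $J_i$ with $i\ge3$ in each residue class modulo 3 are stochastically dominated by independent copies of one integrable variable $J^*$. Its law does not depend on $x$. The average truncation error is therefore asymptotically at most $E(J^*-k)^+$. The jumps $J_1,J_2$ are tight uniformly in $x$, by (1).

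Letting $k\to\infty$ gives $n^{-1}\sum_{i\le n}J_i\to v$ in both senses. Since $\tau_n/n\to1$, part (a) follows.

Finally, $\int_{\tau_i}^{\tau_{i+1}}\varphi(X_t)\,dt$ has conditional mean $R\varphi(Y_i)$ and bounded variance, and $R\varphi$ is continuous. So the time averages of $\varphi(X_t)$ converge to $\mu(R\varphi)=\pi(\varphi)$ from every start. Hence $\pi$ is the only stationary law of $(X_t)$. ∎

**Proof of Theorem 2.** Extend $x$ arbitrarily to an element of $\Xi$. The number of flips in $[1,n]$ up to time $2n$ differs from $\int_0^{2n}N_n(\xi_t)\,dt$ by a martingale term of variance at most $2n^2$. The first $n$ sites are zero from time $\tau_n$ on. So the expected number of flips in $[1,n]$ after time $2n$ is at most $nE(\tau_n-2n)^+=o(n^2)$.

With $l=(n-D_t)^+$, we have $N_n(\xi_t)=(l-S_l(X_t))/2$. Corollary 6 controls $S_l(X_t)$ for $t\ge T(n)$, and earlier times contribute $\lesssim n$. Using Theorem 1(a) and $v\ge1$,
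$$\mathsf{steps}_n(x)=\frac12\int_0^{2n}(n-D_t)^+dt+o(n^2)=\frac{n^2}{4v}+o(n^2).$$
The errors are in $L^1$, uniformly in $x$.

Leading zeros only reduce the dimension, and a uniform vertex has a tight number of them. This gives the last assertion of the theorem. ∎

## 7. The bound $v<2.66$

Expectations in this section are under $\pi$. By Theorem 1(c), the lengths $a,b,c$ are almost surely finite and positive.

### Three relations

First, (1) and $\mu=\pi F$ give $\pi(a\ge k)=\pi(b\ge k)/k$. So for any $\varphi$ with bounded increments,
$$E\varphi(a)=\varphi(1)+E\sum_{k=2}^b\frac{\varphi(k)-\varphi(k-1)}k. \tag{9}$$
In particular, $v=EH_b$.

Second, (5) gives $N(w1)\pi(w1)=\sum_{w'\to w}\pi(w'0)\le N(w)\pi(w)$. Iterating from $w=1^a0^b1$,
$$\pi(c\ge k\mid a,b)\le\frac{a+1}{a+k}. \tag{10}$$

Third, (5) for the words $1^a0^b1$ says that for every $g\ge0$,
$$E[(a+1)g(a,b)]=E\Big[g(b,c)+g(a,b+c)+\sum_{i=1}^{a-1}g(i,a-i)\Big]. \tag{11}$$

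### Reduction to one variable

Define
$$\delta(a,m)=\sum_{k\ge1}\frac1{(a+k)(m+k)},$$
which equals $(H_a-H_m)/(a-m)$ for $a\ne m$. Put
$$u(a)=(a+1)\delta(a,3),\qquad\Lambda(a)=\sum_{i=1}^{a-1}\frac{H_{a-i+3}}i,$$
$$G(a,b)=\frac{H_3+u(a)}b+\frac{a+1}a\,\delta(a,b+3).$$
Take $g(a,b)=H_{b+3}/a$ in (11), and then use (10):
$$EH_{b+3}=E\Big[\Lambda(a)+\frac{H_{c+3}}b+\frac{H_{b+c+3}-H_{b+3}}a\Big]\le E[\Lambda(a)+G(a,b)]. \tag{12}$$

The coefficient $(a+1)/(a(a+k))$ decreases in $a$, and $b/(k+b+3)\ge1/(k+4)$. Comparing the series term by term gives
$$G(a,b)-G(1,b)\le\frac{G(a,1)-G(1,1)}b\le\rho(a):=\big(G(a,1)-G(1,1)\big)^+ .$$
Direct computation gives
$$G(1,b)=\frac8{3b}+\frac{2(H_{b+3}-1)}{b+2},\qquad\Lambda(k)-\Lambda(k-1)=\frac{H_3}{k-1}+\frac{H_{k-1}+H_{k+2}-H_3}{k+3}.$$
Set
$$K(b)=G(1,b)+\sum_{k=2}^b\frac{\Lambda(k)-\Lambda(k-1)}k,\qquad\tilde\rho(b)=\sum_{k=2}^b\frac{\rho(k)-\rho(k-1)}k .$$
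By (9) and (12), $E[K(b)+\tilde\rho(b)-H_{b+3}]\ge0$. Therefore
$$v\le\sup_{b\ge1}\Phi(b),\qquad\text{where}\quad\Phi(b)=H_b+1.27\big(K(b)+\tilde\rho(b)-H_{b+3}\big).$$

### The supremum is attained at some $b\le22$

From the formulas above,
$$\begin{aligned}K(k)-K(k-1)={}&\frac4{(k+1)(k+3)}-\frac5{6k(k-1)}-\frac{11}{6k(k+3)}\\&-\frac1{k(k+3)}\Big[H_{k+2}-H_{k-1}-\frac{4H_{k+2}}{(k+1)(k+2)}\Big].\end{aligned}$$
The bracket is nonnegative, because $H_{k+2}-H_{k-1}\ge3/(k+1)$ and $4H_{k+2}\le3(k+2)$. Hence
$$K(k)-K(k-1)\le\frac4{3(k+1)(k+3)} .$$

Termwise, $u$ is increasing and concave, and $G(a,1)-u(a)$ is decreasing. So for $k\ge20$,
$$\rho(k)-\rho(k-1)\le u(20)-u(19)<0.04 .$$
For $k\ge23$ it follows that
$$k\big(\Phi(k)-\Phi(k-1)\big)\le1+1.27\Big(0.04-1+\frac{13}{3(k+3)}\Big)<0 .$$

### The remaining values

The following values come from the explicit formulas above. The entries for $K$ and $\tilde\rho$ are rounded to four decimals, and those for $\Phi$ are rounded up.

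| $b$ | $K$ | $\tilde\rho$ | $\Phi$ | $b$ | $K$ | $\tilde\rho$ | $\Phi$ |
|---|---|---|---|---|---|---|---|
| 1 | 3.3889 | 0 | 2.659 | 12 | 2.8958 | .0527 | 2.634 |
| 2 | 3.0167 | 0 | 2.432 | 13 | 2.8987 | .0561 | 2.640 |
| 3 | 2.9244 | 0 | 2.436 | 14 | 2.9015 | .0592 | 2.644 |
| 4 | 2.8935 | 0 | 2.466 | 15 | 2.9042 | .0619 | 2.647 |
| 5 | 2.8827 | .0069 | 2.502 | 16 | 2.9066 | .0643 | 2.649 |
| 6 | 2.8800 | .0174 | 2.537 | 17 | 2.9089 | .0665 | 2.650 |
| 7 | 2.8808 | .0260 | 2.565 | 18 | 2.9110 | .0685 | 2.650 |
| 8 | 2.8832 | .0332 | 2.587 | 19 | 2.9130 | .0703 | 2.650 |
| 9 | 2.8862 | .0392 | 2.604 | 20 | 2.9149 | .0719 | 2.649 |
| 10 | 2.8894 | .0444 | 2.617 | 21 | 2.9166 | .0735 | 2.648 |
| 11 | 2.8926 | .0488 | 2.627 | 22 | 2.9182 | .0749 | 2.646 |

Thus $v\le\Phi(1)=1+1.27\cdot\frac{47}{36}<2.66$. This proves Theorem 1(d). ∎
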